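\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainagain}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{center}
{\bf \Large Canonical double covers of graphs with a point reflection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph $X$ is stable if its canonical double cover $X\times K_2$ has no automorphisms outside $\Aut(X)\times\ZZ_2$. A point reflection of $X$ is an automorphism of order two with exactly one fixed vertex. We prove that a connected vertex-transitive graph with a point reflection is stable, provided that no two vertices have the same neighbourhood. The theorems of Fernandez and Hujdurovi\'c on circulants of odd order, and of Morris on abelian groups of odd order, are the case of the reflection $x\mapsto -x$. The result also covers conjugation-invariant Cayley graphs on all groups of odd order, as well as graphs that are not Cayley graphs. It fails for every other choice of a prime order and a number of fixed vertices. We derive it from a statement about two transitive actions of a group, which also shows that a number field with exactly one real embedding is determined by its Dedekind zeta function.
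\end{abstract}

\section{Introduction}

Throughout, groups and graphs are finite, and graphs have no loops unless we say otherwise. We write $x\sim y$ for adjacency. The \emph{canonical double cover} of a graph $X$ is $B(X)=X\times K_2$. Its vertex set is $V(X)\times\ZZ_2$, and $(x,0)$ is joined to $(y,1)$ whenever $x\sim y$. The automorphisms of $X$, together with the \emph{canonical involution} $(x,i)\mapsto(x,i+1)$, generate a subgroup $\Aut(X)\times\ZZ_2$ of $\Aut(B(X))$. Following Maru\v si\v c, Scapellato and Zagaglia Salvi \cite{MSS}, we call $X$ \emph{stable} if this subgroup is the whole group, and \emph{unstable} if it is not. A graph is \emph{irreducible} (or \emph{twin-free}) if no two of its vertices have the same neighbourhood. The unstable graphs of interest are the connected, non-bipartite, irreducible ones, which are called \emph{nontrivially unstable} \cite{W}.

Dobson, Miklavi\v c and \v Sparl \cite[Problem 5.7]{DMS} asked which vertex-transitive graphs are unstable. Much of the work on this question concerns Cayley graphs on abelian groups. (In the \emph{Cayley graph} $\Cay(G,S)$, elements $x,y\in G$ are adjacent when $x^{-1}y\in S$.) Qin, Xia and Zhou \cite{QXZ} conjectured that no circulant of odd order is nontrivially unstable. Fernandez and Hujdurovi\'c \cite{FH} proved this, using the classification of arc-transitive circulants. Morris \cite{M} extended their theorem to all abelian groups of odd order by a short counting argument, and Rao, Wang and Xia \cite{RWX} noted that his proof applies to digraphs. For circulants of even order see \cite{By,HMM}, and for asymptotic results see \cite{BHMV,XZZ}.

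Odd order alone does not give stability: Hujdurovi\'c and Mitrovi\'c found a nontrivially unstable Cayley graph on the nonabelian group of order $21$ (see \cite{M}). We show, however, that neither a commutative group nor a regular group is needed. It is enough that the automorphism $x\mapsto -x$ has only one fixed point. Let us call an automorphism of order $2$ that fixes exactly one vertex a \emph{point reflection}. These are the quasi-semiregular automorphisms of order $2$, in the terminology of \cite{FHKKM}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a connected irreducible vertex-transitive graph that has a point reflection. Then $\Aut(B(X))\cong\Aut(X)\times\ZZ_2$.
\end{theorem}

The theorem applies to graphs that are not Cayley graphs on any group (Example~\ref{ex:noncayley}). It also gives a version of the results of \cite{FH,M} for every group of odd order.

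\begin{corollary}\label{cor:odd}
Let $G$ be a nontrivial group of odd order and let $X$ be a connected irreducible graph. Then $X$ is stable in each of the following cases:
\begin{enumerate}[(i)]
\item $X=\Cay(G,S)$, where $S$ is a union of conjugacy classes of $G$;
\item $G$ acts vertex-transitively on $X$, and the stabilizer of some vertex is the fixed subgroup $C_G(\sigma)$ of an automorphism $\sigma$ of $G$ of order $2$.
\end{enumerate}
\end{corollary}

Among all conditions that prescribe the number of fixed vertices of an automorphism of prime order, ours is the only one that forces stability.

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime and $f\ge 0$ an integer, with $(p,f)\ne(2,1)$. Then there are infinitely many nontrivially unstable vertex-transitive graphs having an automorphism of order $p$ with exactly $f$ fixed vertices.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a stronger result, in which a bipartite graph is not assumed to be a double cover, or even to have colour classes of equal size. Let $Z$ be a graph, possibly with loops, and let $\gamma\in\Aut(Z)$ satisfy $\gamma^2=1$. We denote by $Z^\gamma$ the graph on $V(Z)$ in which $x$ and $y$ are adjacent when $x\sim\gamma(y)$ in $Z$. This is a standard way of producing graphs with the same double cover (compare \cite{HIK,PS}).

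\begin{theorem}\label{thm:bipartite}
Let $Y$ be a connected irreducible bipartite graph, and let $H$ be the group of automorphisms of $Y$ that preserve both colour classes. Suppose that $H$ is transitive on each colour class, and contains an involution with exactly one fixed vertex in each. Then there is a vertex-transitive graph $Z$, possibly with loops, which has a point reflection and satisfies the following:
\begin{enumerate}[(i)]
\item $Y\cong B(Z)$ and $\Aut(Y)\cong\Aut(Z)\times\ZZ_2$;
\item up to isomorphism, the graphs $X$ (with loops allowed) such that $B(X)\cong Y$ are exactly the graphs $Z^\gamma$, where $\gamma\in\Aut(Z)$ and $\gamma^2=1$;
\item if $\gamma\ne1$, then $Z^\gamma$ is neither vertex-transitive nor stable.
\end{enumerate}
\end{theorem}

The work of Hammack and Imrich \cite{HI} on direct products leads to the question of which graphs have a vertex-transitive canonical double cover. Theorem~\ref{thm:bipartite} answers it for connected non-bipartite irreducible graphs with a point reflection: such a graph has a vertex-transitive cover if and only if it is of the form $Z^\gamma$ with $Z$ vertex-transitive.

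The same argument applies to a classical problem in number theory. It has been known since Gassmann that non-isomorphic number fields can have the same Dedekind zeta function (see \cite{P}). Chinburg, Hamilton, Long and Reid \cite{CHLR} showed that this cannot happen for a field with exactly one complex place. We obtain the following counterpart, which as far as we know is new.

\begin{theorem}\label{thm:fields}
Let $K$ be a number field with exactly one real embedding. Then every number field with the same Dedekind zeta function as $K$ is isomorphic to $K$.
\end{theorem}

\begin{remark}
A graph with a point reflection has odd order. Our results therefore do not solve \cite[Problem 5.7]{DMS} in general, and they do not decide the stability of vertex-transitive graphs of even order.
\end{remark}

\section{Preliminaries}

We begin with the usual test for instability; see \cite{LMS} or \cite[Lemma 3.1]{HMM}.

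\begin{lemma}\label{lem:TF}
A connected non-bipartite graph $X$ is unstable if and only if there are distinct permutations $\alpha,\beta$ of $V(X)$ such that, for all vertices $x$ and $y$,
\[ x\sim y \iff \alpha(x)\sim\beta(y). \]
\end{lemma}

The next lemma will only be used to construct examples.

\begin{lemma}\label{lem:product}
If $X$ is a nontrivially unstable vertex-transitive graph and $m\ge3$, then so is $X\times K_m$.
\end{lemma}
\begin{proof}
The product is vertex-transitive. It is connected by Weichsel's theorem \cite[Theorem 5.9]{HIK}, and it is non-bipartite because the two factors have closed walks of a common odd length. The neighbourhood of $(x,i)$ is the product of the non-empty neighbourhoods of $x$ and $i$, so it determines $(x,i)$. If $\alpha,\beta$ are as in Lemma~\ref{lem:TF} for $X$, then $\alpha\times\mathrm{id}$ and $\beta\times\mathrm{id}$ have the same property for $X\times K_m$.
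\end{proof}

Transitive groups containing an involution with a single fixed point have been studied in depth, notably by Bender \cite{Be} and Holt \cite{Ho}. We need only one elementary fact about them. Its proof is a classical argument with dihedral groups, of the kind used by Glauberman \cite{G}.

\begin{lemma}\label{lem:swap}
Let a group $H$ act transitively on a set $\Omega$, and let $\iota\in H$ satisfy $\iota^2=1$ and have exactly one fixed point in $\Omega$. Then for all $x,y\in\Omega$ there is a conjugate $\rho$ of $\iota$ such that $\rho x=y$ and $\rho y=x$.
\end{lemma}
\begin{proof}
By transitivity there are conjugates $j$ and $k$ of $\iota$ whose unique fixed points are $x$ and $y$, respectively. Let $\Lambda$ be the orbit of $x$ under $\langle j,k\rangle$. As $j$ fixes exactly one point of $\Lambda$, the size of $\Lambda$ is odd. Hence $k$ also fixes a point of $\Lambda$, and so $y\in\Lambda$.

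Put $r=kj$. Then $jrj=r^{-1}$ and $\langle j,k\rangle=\langle r\rangle\langle j\rangle$. Since $jx=x$, the set $\Lambda$ is a single cycle of $r$. Its length is odd, so $y=r^{2a}x$ for some integer $a$. The element $\rho=r^ajr^{-a}=r^{2a}j$ is conjugate to $\iota$ and maps $x$ to $y$. As $\rho^2=1$, it also maps $y$ to $x$.
\end{proof}

\section{Main result}

The idea is to apply Lemma~\ref{lem:swap} to an orbit of pairs of vertices, one from each colour class. We state the outcome for an arbitrary function $c\colon U\times W\to C$, viewed as a matrix with rows indexed by $U$ and columns indexed by $W$. The action on $C$ below is needed only for digraphs, and is trivial in all other applications.

\begin{lemma}\label{lem:key}
Let a group $H$ act transitively on $U$ and on $W$, and let it induce an abelian group of permutations on a set $C$. Let $c\colon U\times W\to C$ have pairwise distinct rows and pairwise distinct columns, and satisfy
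\[ c(hu,hw)=h\,c(u,w)\qquad(h\in H,\ u\in U,\ w\in W). \]
Suppose that $\iota\in H$ satisfies $\iota^2=1$, and has exactly one fixed point $u_0$ in $U$ and exactly one fixed point $w_0$ in $W$. Then there is an $H$-equivariant bijection $\varphi\colon W\to U$ such that $\varphi(w_0)=u_0$ and
\begin{equation}\label{eq:sym}
c(\varphi(w'),w)=\iota\,c(\varphi(w),w')\qquad(w,w'\in W).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta\subseteq U\times W$ be the $H$-orbit of $(u_0,w_0)$. It projects onto $U$ and onto $W$, and $(u_0,w_0)$ is the only fixed point of $\iota$ in $\Delta$. Take $(u,w),(u',w')\in\Delta$. By Lemma~\ref{lem:swap}, some conjugate $\rho$ of $\iota$ interchanges these two pairs. In particular $\rho u=u'$ and $\rho w'=w$. Conjugate elements act in the same way on $C$, so
\begin{equation}\label{eq:swap}
c(u',w)=c(\rho u,\rho w')=\iota\,c(u,w').
\end{equation}

Now suppose that $(u,w)$ and $(v,w)$ both lie in $\Delta$. Given any $w'\in W$, choose $u'$ with $(u',w')\in\Delta$. Applying \eqref{eq:swap} twice, we get
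\[ \iota\,c(u,w')=c(u',w)=\iota\,c(v,w'). \]
Thus the rows of $u$ and $v$ are equal, and $u=v$. It follows that $\Delta=\{(\varphi(w),w): w\in W\}$ for a surjective map $\varphi\colon W\to U$ with $\varphi(w_0)=u_0$. This map is equivariant because $\Delta$ is invariant, and \eqref{eq:swap} becomes \eqref{eq:sym}.

Finally, if $\varphi(w_1)=\varphi(w_2)$, then \eqref{eq:sym} gives $c(\varphi(w'),w_1)=c(\varphi(w'),w_2)$ for all $w'\in W$. Since $\varphi$ is surjective, the columns of $w_1$ and $w_2$ are equal, and $w_1=w_2$.
\end{proof}

We first apply the lemma to the adjacency matrix of a bipartite graph.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $U$ and $W$ be the colour classes of $Y$, and let $c(u,w)$ be $1$ if $u\sim w$ and $0$ otherwise. Since $Y$ is irreducible, Lemma~\ref{lem:key} applies, with $H$ acting trivially on $\{0,1\}$. Let $\tau$ be the permutation of $V(Y)$ that agrees with $\varphi$ on $W$ and with $\varphi^{-1}$ on $U$. Then $\tau$ is an involution commuting with $H$, and \eqref{eq:sym} says that it is an automorphism of $Y$. As $Y$ is connected, every automorphism preserves or interchanges $U$ and $W$. Therefore
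\[ \Aut(Y)=H\times\langle\tau\rangle. \]

Define a graph $Z$ on $U$ by joining $u$ and $v$ when $u\sim\tau(v)$ in $Y$. This relation is symmetric, and the map $(u,0)\mapsto u$, $(u,1)\mapsto\tau(u)$ is an isomorphism from $B(Z)$ to $Y$. Since $H$ commutes with $\tau$, it acts faithfully on $U$ and preserves $Z$. Conversely, every automorphism of $Z$ lifts to $B(Z)$. We may thus identify $\Aut(Z)$ with $H$. So $Z$ is vertex-transitive and has a point reflection, and (i) holds.

Let $\gamma\in H$ with $\gamma^2=1$. The map $(u,0)\mapsto u$, $(u,1)\mapsto\tau\gamma(u)$ is an isomorphism from $B(Z^\gamma)$ to $Y$, and it carries the canonical involution to $\tau\gamma$. Conversely, suppose that $B(X)\cong Y$. We may choose the isomorphism so that it maps $V(X)\times\{0\}$ onto $U$, and use it to identify $V(X)$ with $U$. The canonical involution of $B(X)$ becomes an involution of $Y$ that interchanges $U$ and $W$. It therefore equals $\tau\gamma$ for some $\gamma\in H$ with $\gamma^2=1$. Then $u$ and $v$ are adjacent in $X$ exactly when $u\sim\tau\gamma(v)$ in $Y$, which means that $X=Z^\gamma$. This proves (ii).

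The automorphisms of $Z^\gamma$ correspond to the elements of $H$ that commute with $\tau\gamma$, so $\Aut(Z^\gamma)=C_H(\gamma)$. As $|U|$ is odd, the set of fixed points of $\gamma$ in $U$ is non-empty, and it is invariant under $C_H(\gamma)$. If $Z^\gamma$ is vertex-transitive, this set must be $U$, and $\gamma=1$. If $Z^\gamma$ is stable, then $C_H(\gamma)=H$, so $Z^\gamma$ is vertex-transitive and again $\gamma=1$. This proves (iii).
\end{proof}

The main theorem follows at once.

\begin{mainagain}
Let $X$ be a connected irreducible vertex-transitive graph that has a point reflection. Then $\Aut(B(X))\cong\Aut(X)\times\ZZ_2$.
\end{mainagain}
\begin{proof}
The order of $X$ is odd and at least $3$. Since $X$ is connected and regular, it is not bipartite, and hence $Y=B(X)$ is connected. Also $Y$ is irreducible, because $X$ is irreducible and has no isolated vertices. The group $\Aut(X)$ is transitive on each colour class of $Y$, and a point reflection of $X$ fixes exactly one vertex in each. Let $Z$ be the graph given by Theorem~\ref{thm:bipartite}. By (ii) we have $X\cong Z^\gamma$ for some $\gamma$, and by (iii) we have $\gamma=1$. Now (i) gives the result.
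\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
In each case it suffices to find a point reflection.

(i) The elements $x^{-1}y$ and $yx^{-1}$ are conjugate, so $x\sim y$ if and only if $y^{-1}\sim x^{-1}$. Thus $x\mapsto x^{-1}$ is an automorphism of $X$. It fixes only the identity, because $|G|$ is odd.

(ii) Identify $V(X)$ with the set of left cosets of $K=C_G(\sigma)$, and note that $K\ne G$. The group $G\rtimes\langle\sigma\rangle$ acts on this set, with $\sigma$ mapping $gK$ to $\sigma(g)K$. A coset fixed by $\sigma$ has odd size, so it contains an element fixed by $\sigma$ and is equal to $K$. Hence $\sigma$ fixes exactly one vertex. Let $e$ be an edge of $X$. By Lemma~\ref{lem:swap} its ends are interchanged by a conjugate of $\sigma$, which has the form $g\sigma$ with $g\in G$. Then $\sigma(e)=g^{-1}(e)$ is an edge. So $\sigma$ is a point reflection of $X$.
\end{proof}

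To see that the hypothesis cannot be varied we use two known families: the graphs of Praeger and Xu \cite{PX}, and the graphs of quadratic forms over $\FF_2$ that underlie the symplectic designs \cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $p=2$. Let $n\ge3$ be odd, and let $M$ be a set of size $m\ge2$. Let $X$ have vertex set $\ZZ_n\times M\times M$ and edges $\{(i,a,b),(i+1,b,c)\}$. We call $i$ the level of $(i,a,b)$. The maps
\[ (i,a,b)\mapsto(i+1,a,b)\qquad\text{and}\qquad(i,a,b)\mapsto(i,g_i(a),g_{i+1}(b)), \]
where the $g_i$ are any permutations of $M$, are automorphisms, so $X$ is vertex-transitive. Every vertex of level $i$ has a common neighbour with every vertex of level $i+2$, so $X$ is connected. For fixed $a$, the vertices $(i,a,a)$ form an odd cycle. The neighbourhood of $(i,a,b)$ determines the set $\{i-1,i+1\}$, hence $i$, and then also $a$ and $b$. So $X$ is irreducible.

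Let $g\ne1$ be a permutation of $M$. Let $\alpha$ map $(0,a,b)$ to $(0,a,g(b))$ and fix the vertices of all other levels. Let $\beta$ map $(1,b,c)$ to $(1,g(b),c)$ and fix the vertices of all other levels. In the definition of adjacency, the last coordinate of a vertex of level $0$ is compared only with the middle coordinate of a vertex of level $1$, and conversely. Hence $\alpha$ and $\beta$ satisfy the condition of Lemma~\ref{lem:TF}, and $X$ is nontrivially unstable.

The involution $(i,a,b)\mapsto(-i,b,a)$ is an automorphism whose fixed vertices are the $m$ vertices $(0,a,a)$. For $f\ge2$ we take $m=f$. For $f=0$ we take $M=\ZZ_2$ and the involution $(i,a,b)\mapsto(i,a+1,b+1)$. Varying $n$ gives infinitely many graphs.

Suppose now that $p$ is odd. Let $E$ be the space of vectors of even weight in $\FF_2^p$, and let $V=E\oplus E$. For $x\in V$ let $Q(x)$ be half the weight of $x$, reduced modulo $2$. Then
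\[ Q(x+y)=Q(x)+Q(y)+x\cdot y, \]
and the dot product is non-degenerate on $V$ because $p$ is odd. Let $X$ be the Cayley graph on $V$ in which $x\sim y$ when $Q(x+y)=1$. It is connected, since the vectors of weight $2$ in $V$ span $V$. It contains the triangle $0$, $e_1+e_2$, $e_1+e_3$. If $Q(x+a)=Q(x)$ for all $x\in V$, then $x\cdot a=0$ for all $x\in V$, and $a=0$. So $X$ is irreducible.

Choose $a\in V$ of weight $4$. Put $\alpha(x)=x+(x\cdot a)a$ and $\beta(x)=\alpha(x)+a$. As $Q(a)=0$ and $a\cdot a=0$, the map $\alpha$ is a linear involution, and
\[ Q(\alpha(z)+a)=Q\bigl(z+(z\cdot a+1)a\bigr)=Q(z)+(z\cdot a+1)(z\cdot a)=Q(z). \]
Taking $z=x+y$ gives $Q(\alpha(x)+\beta(y))=Q(x+y)$, so $X$ is nontrivially unstable by Lemma~\ref{lem:TF}.

The simultaneous cyclic shift $s$ of the coordinates of both copies of $E$ is an automorphism of $X$ of order $p$, and it fixes only $0$. For $t\ge1$ let $m=f+pt$, and let $h$ be a product of $t$ disjoint $p$-cycles on $V(K_m)$. Then $s\times h$ is an automorphism of $X\times K_m$ of order $p$ with exactly $f$ fixed vertices. Lemma~\ref{lem:product} completes the proof.
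\end{proof}

\section{Further consequences}

We turn next to number fields, where Lemma~\ref{lem:key} is applied to an invertible matrix.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $L$ be a number field with $\zeta_L=\zeta_K$. Let $U$ and $W$ be the sets of embeddings of $K$ and $L$ into $\CC$, and let $N\subseteq\CC$ be a finite Galois extension of $\QQ$ containing all their images. The group $H=\mathrm{Gal}(N/\QQ)$ acts transitively on $U$ and on $W$. By \cite[Theorem 1]{P}, two number fields have the same zeta function if and only if these two actions have the same permutation character.

Let $\iota\in H$ be the restriction of complex conjugation. Its fixed points in $U$ are the real embeddings of $K$. So it has exactly one fixed point in $U$, and by equality of the characters exactly one in $W$. The $\CC H$-modules $\CC^U$ and $\CC^W$ are isomorphic, and the matrix $c$ of an isomorphism satisfies $c(hu,hw)=c(u,w)$. Being invertible, it has distinct rows and distinct columns. By Lemma~\ref{lem:key}, the real embeddings $u_0$ of $K$ and $w_0$ of $L$ have the same stabilizer in $H$. Galois theory now gives $u_0(K)=w_0(L)$.
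\end{proof}

The statement is false for two real embeddings, as the fields $\QQ(\sqrt[8]{3})$ and $\QQ(\sqrt[8]{48})$ show (see \cite{dSP}).

For a digraph $X$, the cover $B(X)$ has an arc from $(x,i)$ to $(y,i+1)$ for every arc $x\to y$ of $X$ and every $i\in\ZZ_2$. As in \cite{RWX}, connectedness refers to the underlying graph, and $X$ is irreducible if no two vertices have both the same out-neighbours and the same in-neighbours.

\begin{theorem}\label{thm:digraph}
Let $X$ be a connected irreducible vertex-transitive digraph. Suppose that some permutation $\iota$ of $V(X)$ of order $2$ fixes exactly one vertex and reverses arcs, in the sense that $x\to y$ if and only if $\iota(y)\to\iota(x)$. Then $\Aut(B(X))\cong\Aut(X)\times\ZZ_2$.
\end{theorem}
\begin{proof}
Put $U=V(X)\times\{0\}$ and $W=V(X)\times\{1\}$. As in the proof of Theorem~\ref{thm:main}, the underlying graph of $B(X)$ is connected. It is therefore enough to show that every automorphism of $B(X)$ preserving $U$ and $W$ commutes with the canonical involution.

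Let $H$ be the group of pairs $(h,\varepsilon)$, where $\varepsilon=\pm1$ and $h$ is a permutation of $U\cup W$ that preserves $U$ and $W$, preserves arcs if $\varepsilon=1$, and reverses arcs if $\varepsilon=-1$. Let $(h,\varepsilon)$ act on $C=\{0,1\}^2$ trivially if $\varepsilon=1$, and by interchanging the coordinates if $\varepsilon=-1$. Let the two coordinates of $c(u,w)$ record whether $u\to w$ and whether $w\to u$. Then Lemma~\ref{lem:key} applies to the element $(\iota\times\mathrm{id},-1)$ of $H$.

The resulting bijection $\varphi$ maps $(v,1)$ to $(v,0)$, where $v$ is the fixed vertex of $\iota$. Since $\varphi$ commutes with the transitive group $\Aut(X)$, it maps $(x,1)$ to $(x,0)$ for every $x$. Since it commutes with all of $H$, the result follows.
\end{proof}

Taking $\iota(x)=x^{-1}$, we see that Corollary~\ref{cor:odd}(i) holds for Cayley digraphs as well. For abelian groups this is \cite[Theorem 1.7]{RWX}.

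Morris \cite{M} counts walks modulo a prime. Combining his idea with Lemma~\ref{lem:swap} gives a second proof of Theorem~\ref{thm:main}. This proof does not yield Theorem~\ref{thm:bipartite}, but it covers one further class of graphs and it shows how to recover $X$ from $B(X)$.

\begin{proposition}\label{prop:parity}
Let $X$ be a graph with at least two vertices, let $A$ be its adjacency matrix over $\FF_2$, and let $G\le\Aut(X)$ be transitive. Suppose that $G$ contains a point reflection, or that $G$ has odd order and a multiplicity-free permutation character. Then $A$ belongs to the algebra $\FF_2[A^2]$, and is the only square root of $A^2$ in it. If $X$ is also connected and irreducible, then $X$ is stable.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the algebra of $G$-invariant matrices over $\FF_2$. We claim that $M^2\ne0$ for every non-zero $M\in\mathcal C$.

Suppose that $G$ contains a point reflection. By Lemma~\ref{lem:swap}, $M$ is symmetric. Choose $u,v$ with $M(u,v)=1$, and a point reflection $\rho\in G$ fixing $v$. Then
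\[ M^2(u,\rho u)=\sum_w M(u,w)M(w,\rho u)=\sum_w M(u,w)M(u,\rho w)=M(u,v)^2=1, \]
because the terms for $w$ and $\rho w$ cancel when $w\ne v$. In the other case, $\mathcal C$ is semisimple by Maschke's theorem. It is spanned by the reductions of the orbital matrices of $G$, which commute since the character is multiplicity-free. So $\mathcal C$ is a product of fields, and the claim holds again.

Squaring is therefore an injective linear map from $\FF_2[A]$ to itself, and its image is $\FF_2[A^2]$. This proves the first assertion.

Now let $X$ be connected and irreducible. It is regular of odd order, so it is not bipartite. Suppose that $x\sim y\Leftrightarrow\alpha(x)\sim\beta(y)$ for permutations $\alpha,\beta$. Then $\alpha$ preserves the number of common neighbours of any two vertices. Its permutation matrix thus commutes with $A^2$, and hence with $A$, so $\alpha\in\Aut(X)$. It follows that $\alpha(y)$ and $\beta(y)$ have the same neighbours for every $y$. Hence $\alpha=\beta$, and $X$ is stable by Lemma~\ref{lem:TF}.
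\end{proof}

In particular, a connected graph as in Proposition~\ref{prop:parity} can be reconstructed from $B(X)$ in polynomial time. Indeed, counting common neighbours within one colour class gives $A^2$, and $A$ is then found by solving a linear system over $\FF_2$.

Our last example shows that Theorem~\ref{thm:main} reaches beyond Cayley graphs.

\begin{example}\label{ex:noncayley}
Let $\Pi=\{x\in\ZZ_5^3 : x_1+x_2+x_3=0\}$, and call the $15$ subsets $\{x\in\Pi: x_i=k\}$ \emph{lines}. They form three parallel classes, and lines from different classes meet in exactly one point. The vertices of $X$ are the pairs $(\ell,a)$, where $\ell$ is a line and $a\colon\ell\to\ZZ_7$ is any function. Two vertices are adjacent if their lines are in different classes and their functions agree at the common point.

We obtain automorphisms by translating $\Pi$, by permuting its coordinates, and by adding to each $a$ the restriction of a fixed function $\Pi\to\ZZ_7$. So $X$ is vertex-transitive. The involution $s(x)=(-x_1,-x_3,-x_2)$ of $\Pi$ fixes the line $x_1=0$ pointwise and preserves no other line. Hence $(\ell,a)\mapsto(s(\ell),-a\circ s)$ is a point reflection.

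The valency of $X$ is $10\cdot7^4$. The number of common neighbours of two distinct vertices is
\begin{itemize}
\item $2j\cdot7^4$, if they have the same line and their functions agree at exactly $j\le4$ points;
\item $10\cdot7^3$, if their lines are distinct and parallel;
\item $7^4+4\cdot7^3$ or $4\cdot7^3$, if their lines are in different classes, according as the vertices are adjacent or not.
\end{itemize}
Thus $X$ is connected and irreducible, and so it is stable by Theorem~\ref{thm:main}.

Two vertices have the same line exactly when their number of common neighbours is divisible by $7^4$. So $\Aut(X)$ acts on the lines, and it preserves parallelism. Given three lines from different classes, an edge over the first two lies in $7^4$ triangles with a vertex over the third if the lines are concurrent, and in $7^3$ such triangles otherwise. So $\Aut(X)$ also acts on $\Pi$, preserving incidence.

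Suppose that $X$ has a regular group of automorphisms, necessarily of order $15\cdot7^5$. The group $R$ that it induces on the lines is transitive and lies in $S_5\wr S_3$, whose order is prime to $7$. Hence $R$ is cyclic of order $15$ and regular on the lines. Let $h\in R$ have order $3$. The stabilizer in $R$ of a point acts semiregularly on the three lines through that point, so it is trivial or equal to $\langle h\rangle$. The points moved by $h$ therefore lie in orbits of length $15$, and $h$ fixes at least $10$ of the $25$ points. On the other hand, a fixed point on a line $\ell$ lies in $\ell\cap h(\ell)$, so each line contains at most one. As five lines cover $\Pi$, this is a contradiction. Hence $X$ is not a Cayley graph.
\end{example}

In a circulant of even order, the map $x\mapsto-x$ fixes exactly two vertices. This suggests a common setting for those circulants and for the examples with $(p,f)=(2,2)$ in Theorem~\ref{thm:sharp}.

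\begin{problem}
Classify the nontrivially unstable vertex-transitive graphs that have an automorphism of order $2$ with exactly two fixed vertices.
\end{problem}

\end{document}
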